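\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\State}{\mathrm{State}}
\newcommand{\Marks}{\mathrm{Marks}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{A Distributed MIS Algorithm That Is Already Sparse:\\ Short Proofs for Massively Parallel and Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Uitto [SODA'19] obtained two results by sparsifying a distributed algorithm for Maximal Independent Set (MIS). We give short proofs of both.
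\begin{itemize}
\item \textbf{Massively Parallel Computation:} With memory $n^\alpha$ per machine and near-linear total memory, MIS, maximal matching, $(1+\eps)$-approximate maximum matching and $2$-approximate minimum vertex cover take $O(\sqrt{\log\Delta}\cdot\log\log\Delta+\log\log\log n)$ rounds.
\item \textbf{Local Computation Algorithms:} MIS has query complexity $\Delta^{O(\log\log\Delta)}\log^2 n$.
\end{itemize}
We show that a plain halve-or-double marking process, started at probability $1/\Delta$, needs no modification to be sparse. One potential inequality, proved in a few lines, shows that the process finishes quickly, that it shatters the graph, and that each node has few relevant neighbors. No degree estimation, stalling, golden rounds or degree classes are needed.
\end{abstract}

\section{Introduction and Related Work}

In the $\LOCAL$ model, the nodes of a graph exchange messages with their neighbors in synchronous rounds. To simulate such an algorithm with little memory or few queries, one wants each node to depend on only a small part of its neighborhood. Ghaffari and Uitto~\cite{GU19} achieved this for MIS by detecting crowded neighborhoods and \emph{stalling} the nodes that have them. We reprove their two main theorems using a process in which a node is unlikely to survive while its neighborhood becomes crowded.

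Throughout, the input graph $G$ has $n$ nodes, $m$ edges and maximum degree at most $\Delta\ge4$. Nodes have distinct $O(\log n)$-bit identifiers, $n$ is sufficiently large, logarithms are binary, and $\tilde O$ hides factors of $\poly(\log n)$.

\subsection{Massively Parallel Computation (MPC)}

\paragraph{The MPC model:} The input is spread over machines with $n^\alpha$ bits of memory each, for a constant $\alpha\in(0,1)$~\cite{KSV10,GSZ11}. In a round, each machine computes locally, and then sends and receives at most as much data as it can store. As in~\cite{GU19}, the total memory must be near-linear in the input size, that is, $\tilde O(m+n)$.

\paragraph{State of the Art:} The $\sqrt{\log\Delta}$ dependence of~\cite{GU19} remains essentially the best known for general graphs; see~\cite{GG26}, and~\cite{Ona18} for work concurrent with~\cite{GU19}. The proof in~\cite{GU19} adds sampled degree estimates and stalling to the algorithm of~\cite{Gha16}. It then redoes the count of two kinds of ``golden rounds'', amortizing over stalled phases, and builds a sparse graph from several node types and virtual copies. To bound the total memory, it handles $\log\log\Delta$ degree classes in turn.

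Kothapalli, Pai and Pemmaraju~\cite{KPP20} rederive the MIS bound by applying general simulation theorems to the sparsified algorithm of~\cite{Gha17}. This route keeps the stalling, its analysis and the degree classes. Moreover, Ghaffari, Halld\'orsson, Maus and Nolin~\cite{GHMN26} have shown that the customary appeal to independence in shattering proofs is invalid for algorithms with many rounds. They supply the additional argument that a golden-round analysis needs.

\paragraph{Our Result in MPC:} We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GU19}}]\label{thm:mpc}
Fix $\alpha\in(0,1)$ and $\eps>0$. With memory $n^\alpha$ per machine and $\tilde O(m+n)$ in total, one can compute an MIS, a maximal matching, a $(1+\eps)$-approximate maximum matching and a $2$-approximate minimum vertex cover in
\[O\big(\sqrt{\log\Delta}\cdot\log\log\Delta+\log\log\log n\big)\]
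MPC rounds, with probability at least $1-n^{-10}$.
\end{theorem}

The additive term in~\cite{GU19} is $\sqrt{\log\log n}$. The smaller term here is not our contribution: it comes from using a later deterministic algorithm~\cite{RG20,GGR21} in the same clean-up step. That algorithm and constant-round sorting and prefix sums are the only outside results we use (Facts~\ref{fact:sort} and~\ref{fact:det}).

\paragraph{Why the Proof Is Shorter.} In our process, a node halves its marking probability when a neighbor with a smaller identifier is marked. Otherwise it joins the MIS if it is marked, and doubles its probability if it is not. Thus a neighbor of $v$ can raise its probability by $p$ only by passing up a chance $p$ of removing $v$. It follows that the total probability around a surviving node has an exponential tail, and so does the number of marks that the node ever sees. The first tail gives sparsity and the second gives progress. Both come from Lemma~\ref{lem:potential}, whose bound multiplies over distant nodes and so also gives shattering.

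A second observation removes the degree classes. Well before iteration $\log\Delta$, few nodes can be marked, and well after it, few nodes are left. If the length of a simulated phase grows with its distance from that iteration, a single run fits in near-linear memory. This holds on the line graph as well.

\paragraph{What Is Borrowed.} Halving and doubling in response to neighbors' marks is due to Scott, Jeavons and Xu~\cite{SJX13}; see~\cite{CMRZ16} for another analysis of their algorithm. The $O(\log\Delta)$ per-node guarantee was first proved in~\cite{Gha16}. The closest process to ours is that of Ghaffari~\cite{Gha22}, which also starts near probability $1/\Delta$ and reacts to marks, but uses a sleeping rule to enforce sparsity. We take the nested candidate sets from that paper. Simulating a phase on an oversampled subgraph is from~\cite{Gha17,GU19}, graph exponentiation is from~\cite{LW10}, and the counting argument for shattering is from~\cite{Bec91,RTVX11,BEPS16}. To our knowledge, the potential inequality and the phase schedule are new.

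\subsection{Local Computation Algorithms (LCA)}

An LCA for MIS~\cite{RTVX11,ARVX12} is given a node and decides whether it is in the MIS by querying adjacency lists. It can read a shared string of $n\poly(\log n)$ random bits, and its answers for all nodes must describe a single MIS.

\paragraph{State of the Art:} The bound below was proved in~\cite{GU19} through a recursive hierarchy of phases, each with its own stalling threshold. Ghaffari~\cite{Gha22} later reached the stronger bound $\poly(\Delta)\log n$, using sleeping rules at all time scales.

\paragraph{Our Result in LCA:} We recover the bound of~\cite{GU19} by evaluating our process recursively, without changing it.

\begin{theorem}[{\cite[Theorem 1.2]{GU19}}]\label{thm:lca}
There is an LCA for MIS that, with probability at least $1-n^{-10}$, answers for every node using $\Delta^{O(\log\log\Delta)}\log^2 n$ queries.
\end{theorem}

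\subsection*{Roadmap}
Section~\ref{sec:warm} presents the process and the potential inequality. Section~\ref{sec:mis} deduces shattering and sparsity and proves Theorem~\ref{thm:mpc}. Section~\ref{sec:lca} proves Theorem~\ref{thm:lca}. The appendix proves the known reduction from approximate to maximal matching.

\section{Warm Up: A Local MIS Algorithm}\label{sec:warm}

We work on a graph $\Gamma$ with node set $V$, which will be $G$ or its line graph, so $|V|\le n^2$. We write $N(v)$ for the set of neighbors of $v$ in $\Gamma$. After capping $\Delta$ at $n$ and increasing it by a factor of at most $4$, we may assume that it bounds the degrees of $\Gamma$ and that $L=\log\Delta$ is an integer. A set of nodes is \emph{scattered} if its pairwise distances are at least $3$. The neighborhoods of its nodes are then disjoint.

\begin{framed}
\noindent\textbf{Algorithm 1.} Initially every node $v$ is \emph{live} and $p_0(v)=1/\Delta$. The numbers $r_t(v)$ are independent and uniform in $[0,1)$. In iteration $t=0,1,2,\dots$:
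\begin{enumerate}
\item A node $v$ is \emph{marked} if $r_t(v)<p_t(v)$. It is \emph{blocked} if a neighbor with a smaller identifier is marked.
\item Marked nodes that are not blocked \emph{join} the independent set. They and their neighbors \emph{die}, and have probability $0$ from then on.
\item Each node $v$ that is still live sets $p_{t+1}(v)=p_t(v)/2$ if it is blocked, and $p_{t+1}(v)=2p_t(v)$ otherwise.
\end{enumerate}
\end{framed}

\emph{Time $t$} means the start of iteration $t$. An iteration takes two $\LOCAL$ rounds. The nodes that join are independent, because dead nodes are never marked and the larger of two adjacent marked nodes is blocked. Nonzero probabilities are powers of two. They never exceed $1$, since an unblocked node with probability $1$ joins.

\paragraph{Exposing the Randomness.} We expose the numbers $r_t(u)$ one at a time, in order of $t$ and, for each $t$, in order of identifier. Just before $r_t(u)$ is exposed, we know $p_t(u)$ and whether $u$ is blocked in iteration $t$.

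A \emph{factor for $(t,u)$} is a nonnegative random variable that is determined once $r_t(u)$ is exposed, and whose expectation given the earlier numbers is at most $1$. Taking conditional expectations from last to first shows that
\begin{equation}\label{eq:product}
\text{a product of factors for fixed, distinct pairs has expectation at most }1.
\end{equation}

\paragraph{The Potential.} Let $x_t(u)\in\{0,1\}$ indicate that $u$ is marked in iteration $t$. The total probability around $v$ at time $s$, and the number of marks that $v$ has seen by then, are
\[d_s(v)=\sum_{u\in N(v)}p_s(u),\qquad h_s(v)=\sum_{t<s}\sum_{u\in N(v)}x_t(u).\]
For all nodes, live or dead, define
\[
Z_t(u)=\begin{cases}(3/2)^{x_t(u)}\,e^{-p_t(u)/2}&\text{if $u$ is blocked in iteration $t$,}\\[2pt]
(1-x_t(u))\,e^{p_t(u)}&\text{otherwise,}\end{cases}
\qquad
\Pi_s(v)=\prod_{t<s}\prod_{u\in N(v)}Z_t(u).
\]

\begin{lemma}\label{lem:potential}
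$Z_t(u)$ is a factor for $(t,u)$. If $v$ is live at time $s$, then
\[(3/2)^{h_s(v)}\,e^{d_s(v)}\le e\,\Pi_s(v).\]
\end{lemma}
\begin{proof}
With $p=p_t(u)$, the conditional expectation of $Z_t(u)$ is $(1+p/2)e^{-p/2}\le1$ if $u$ is blocked, and $(1-p)e^p\le1$ otherwise.

Let $v$ be live at time $s$, and let $t<s$ and $u\in N(v)$. If $u$ is blocked in iteration $t$, then $p_{t+1}(u)\le p_t(u)/2$. If not, then $p_{t+1}(u)\le2p_t(u)$, and $x_t(u)=0$ because $v$ survives. In both cases
\[(3/2)^{x_t(u)}\,e^{p_{t+1}(u)-p_t(u)}\le Z_t(u).\]
Multiply over $t$ and $u$, and use $d_0(v)\le1$.
\end{proof}

\begin{lemma}\label{lem:live}
If $S$ is scattered, all its nodes are live at time $s$ with probability at most $\big(e\,2^{-(s-L)/4}\big)^{|S|}$.
\end{lemma}
\begin{proof}
If $v$ is live at time $s$ and has been blocked $b$ times, then $1\ge p_s(v)=2^{s-2b-L}$. Hence $h_s(v)\ge b\ge(s-L)/2$. Since $3/2>\sqrt2$, Lemma~\ref{lem:potential} gives $e\,\Pi_s(v)\ge2^{(s-L)/4}$. The neighborhoods of the nodes of $S$ are disjoint, so $\E\prod_{v\in S}\Pi_s(v)\le1$ by~\eqref{eq:product}. Apply Markov's inequality.
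\end{proof}

\section{Maximal Independent Set (MIS) and Implications}\label{sec:mis}

We run Algorithm 1 for $T=(4c+9)L$ iterations, where $c\ge7$ is an integer constant. Only the first $T+L$ bits of each $r_t(v)$ will matter. Let $B$ be the set of nodes that are live at time $T$. The nodes that have joined, together with any MIS of $\Gamma[B]$, form an MIS of $\Gamma$. By Lemma~\ref{lem:live},
\begin{equation}\label{eq:B}
\pr[S\subseteq B]\le\Delta^{-c|S|}\qquad\text{for every scattered set }S.
\end{equation}

\subsection{Shattering and Sparsity}

Put $k=\lceil13\log n\rceil$ and $\sigma=k(\Delta^2+1)$.

\begin{lemma}\label{lem:shatter}
With probability at least $1-n^{-11}$, every component of $\Gamma[B]$ has fewer than $\sigma$ nodes.
\end{lemma}
\begin{proof}
A ball of radius $2$ in $\Gamma$ has at most $\Delta^2+1$ nodes. So in a connected set of at least $\sigma$ nodes we can pick $k$ nodes one by one, each at distance exactly $3$ in $\Gamma$ from the set picked before it. These nodes are scattered, and they are spanned by a tree whose edges are paths of length $3$. A tour of this tree is a walk of length $6(k-1)$ whose every third node lists the set. There are therefore at most $n^2\Delta^{6k}$ such sets. By~\eqref{eq:B}, the probability that $B$ contains one is at most $n^2\Delta^{-k}\le n^{-11}$.
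\end{proof}

\paragraph{Definitions.} For $0\le s\le t<T$, the \emph{candidates} at time $s$ for iteration $t$ are
\[A_{s,t}=\{u\in V:\ r_t(u)<2^{t-s}p_s(u)\}.\]
They are live at time $s$. Probabilities at most double in an iteration, so $A_{0,t}\supseteq A_{1,t}\supseteq\dots\supseteq A_{t,t}$. The last of these sets consists of the nodes marked in iteration $t$. The \emph{load} of $v$ is
\[\lambda(v)=\max\big\{2^{s-t}\,|N(v)\cap A_{s,t}|:\ 0\le s\le t<T,\ v\text{ is live at time }s\big\}.\]

\begin{lemma}\label{lem:load}
If $S$ is scattered, then $\E\prod_{v\in S}2^{\lambda(v)}\le(eT^2)^{|S|}$.
\end{lemma}
\begin{proof}
For $s\le t$, put $\theta=2^{s-t}\le1$ and $Y_{s,t}(u)=2^{\theta\one[u\in A_{s,t}]}\,e^{-p_s(u)}$. Given the numbers exposed before $r_t(u)$, the event $u\in A_{s,t}$ has probability at most $p_s(u)/\theta$. Since $2^\theta-1\le\theta$, the conditional expectation of $Y_{s,t}(u)$ is at most $(1+p_s(u))e^{-p_s(u)}\le1$. So $Y_{s,t}(u)$ is a factor for $(t,u)$.

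We have $2^{\theta|N(v)\cap A_{s,t}|}=e^{d_s(v)}\prod_{u\in N(v)}Y_{s,t}(u)$, so Lemma~\ref{lem:potential} gives
\[2^{\lambda(v)}\le e\sum_{0\le s\le t<T}\Pi_s(v)\prod_{u\in N(v)}Y_{s,t}(u).\]
Multiply over $v\in S$ and expand. Apart from the constant $e^{|S|}$, each of the at most $T^{2|S|}$ terms is a product of factors for distinct pairs. Apply~\eqref{eq:product}.
\end{proof}

\subsection{The Sparse Graph of a Phase}

We divide the $T$ iterations into consecutive phases. The phase that starts at time $s$ has length
\[R=\big\lceil\delta\sqrt{1+|s-L|}\,\big\rceil,\]
except that the last phase is cut off at time $T$. Here $\delta\in(0,1)$ is a small constant depending on $\alpha$ and $c$. The times $s$ with $4^j\le1+|s-L|<4^{j+1}$ form at most two intervals of length $O(4^j)$, and $O(2^j/\delta)$ phases start in them. Summing over $j$ shows that there are $O(\sqrt T)$ phases.

Fix a phase. Its \emph{sparse graph} $H$ is the subgraph of $\Gamma$ induced by $A_{s,s}\cup\dots\cup A_{s,s+R-1}$. Each node $u$ of $H$ is labeled with its identifier, $p_s(u)$, and its random numbers for the phase. Let $\rho$ be the power of two with $2R\le\rho<4R$. From now on, a \emph{walk} in $H$ may stand still in any of its steps.

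\begin{lemma}\label{lem:simulate}
For $v\in H$, the labeled walks of length $\rho$ from $v$ determine in which iterations of the phase $v$ is marked, and in which iteration, if any, it joins.
\end{lemma}
\begin{proof}
A node affects its neighbors only in iterations in which it is marked, and no node outside $H$ is marked during the phase. By induction on the iterations, the nodes of $H$ therefore behave the same whether the phase is run on $\Gamma$ or on $H$ alone. The run on $H$ takes $2R\le\rho$ rounds of the $\LOCAL$ model.
\end{proof}

\begin{lemma}\label{lem:size}
If $\delta$ is small enough, the following hold.
\begin{enumerate}
\item[(A)] In each phase, the expected number of walks of length $\rho$ in $H$ is $O(T|V|)$.
\item[(B)] With probability $1-o(1)$, in all phases every $v\in H$ has $(\deg_H(v)+1)^\rho\le n^{\alpha/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g=|s-L|$, so that $R^2\le2+2\delta^2(1+g)$. Every $v\in H$ is live at time $s$, and so has at most $2^{t-s}\lambda(v)$ neighbors in $A_{s,t}$. Summing over the phase gives
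\begin{equation}\label{eq:deg}
\deg_H(v)+1\le2^R(\lambda(v)+1).
\end{equation}

(A) Every $v\in V$ satisfies $\pr[v\in H]\le e\,2^{R-g/4}$. For $s\le L$ this holds because $p_s(v)\le2^{-g}$. For $s>L$ it follows from Lemma~\ref{lem:live}. Next, the inequality $y\le2^y$ at $y=(\lambda(v)+1)/(2\rho)$, together with Lemma~\ref{lem:load}, gives
\[\E\big[(\lambda(v)+1)^{2\rho}\big]\le(2\rho)^{2\rho}\,\E\big[2^{\lambda(v)+1}\big]\le(2\rho)^{2\rho}\cdot2eT^2.\]
Specify a walk by a node of largest degree on it, the position of that node, and the steps leading away from that position in both directions. This shows that there are at most $(\rho+1)\sum_{v\in H}(\deg_H(v)+1)^\rho$ walks. By~\eqref{eq:deg} and Cauchy--Schwarz, their expected number is at most
\[|V|\,(\rho+1)\,2^{R\rho}\,\big(e\,2^{R-g/4}\big)^{1/2}\big((2\rho)^{2\rho}\cdot2eT^2\big)^{1/2}\le T|V|\cdot2^{CR^2-g/8}\]
for an absolute constant $C$. This is $O(T|V|)$ if $2C\delta^2\le1/8$.

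(B) By Lemma~\ref{lem:load} and Markov's inequality, all loads are at most $4\log n$, except with probability $n^2\cdot eT^2n^{-4}=o(1)$. In that case~\eqref{eq:deg} gives $(\deg_H(v)+1)^\rho\le2^{4R^2}(5\log n)^{4R}$. Since $g\le T=O(\log n)$, the first factor is at most $n^{\alpha/4}$ for small $\delta$, and the second is $n^{o(1)}$.
\end{proof}

\subsection{Simulation in the Low Memory MPC Model}

We use two published results.

\begin{fact}[\cite{Goo99,GSZ11}]\label{fact:sort}
A list of $\poly(n)$ records of $\poly(\log n)$ bits each can be sorted, and its prefix sums computed, in $O(1)$ MPC rounds. This takes memory $n^\alpha$ per machine and total memory near-linear in the size of the list.
\end{fact}

\begin{fact}[\cite{GGR21}]\label{fact:det}
On graphs with at most $\sigma$ nodes and $b$-bit identifiers, a network decomposition with $O(\log\sigma)$ colors and weak diameter $O(\log^2\sigma)$, and hence an MIS, can be computed deterministically in $O(\log^5\sigma+\log^4\sigma\cdot\log^*b)$ rounds of the $\LOCAL$ model.
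\end{fact}

\paragraph{Access to the Graph.} Fact~\ref{fact:sort} lets us group records by a key, sum over each group, and send a value to all members of a group, even when a group spans many machines. Before a group is expanded into a larger list, we compute the size of that list and allocate space for it by prefix sums. In particular, the following operations take $O(1)$ rounds and memory near-linear in $m+n$ plus the output size:
\begin{enumerate}
\item[(i)] given $U\subseteq V$, list the edges of $\Gamma[U]$;
\item[(ii)] given a number at each node of $\Gamma$, compute for each node the sum over all its neighbors and the sum over its neighbors with smaller identifiers.
\end{enumerate}
For $\Gamma=G$, group the edges by endpoint. For the line graph, sort the edges at each vertex of $G$ by identifier. Then (i) pairs up the members of $U$ in each list, and (ii) uses prefix sums in the lists of the two endpoints. The full line graph is never stored.

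\begin{theorem}\label{thm:mis}
Let $\Gamma$ be $G$ or its line graph, and let $a>0$ be a constant. An MIS of $\Gamma$ can be computed with probability at least $1-n^{-a}$ within the round and memory bounds of Theorem~\ref{thm:mpc}.
\end{theorem}
\begin{proof}
Take $c=\lceil30/\alpha\rceil$. We first describe a trial that succeeds with probability at least $1/2$.

\emph{Phases.} At the start of a phase, each node knows from $p_s$ and its own random numbers whether it is in $H$. Operation (i) then yields the walks of length $1$. To pass from length $j$ to length $2j$, group the walks by their first node. For every ordered pair of walks in a group, concatenate the reverse of the first with the second. After $\log\rho$ such steps, group the walks by their first node once more and apply Lemma~\ref{lem:simulate} to each group.

Now use (ii), for all iterations of the phase in parallel, to tell every node of $\Gamma$ when it was blocked and when a neighbor joined. Each node replays the phase and obtains $p_{s+R}$. A phase thus takes $O(\log T)$ rounds, and all phases together take $O(\sqrt{\log\Delta}\cdot\log\log\Delta)$.

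Since walks may stand still, the longest walks are the most numerous. By Lemma~\ref{lem:size}(B), with probability $1-o(1)$ every group, and the list made from it, has at most $n^{\alpha/2}$ walks and fits in one machine. By Lemma~\ref{lem:size}(A) and $|V|\le m+n$, the expected total size of all lists is $\tilde O(m+n)$.

\emph{Clean-up.} If $\Delta>n^{\alpha/10}$, then~\eqref{eq:B} gives $\pr[B\ne\emptyset]\le n^2\Delta^{-c}\le1/n$, and we do nothing more. Otherwise, build $\Gamma[B]$ by (i). Let each of its nodes repeatedly send the ball that it knows to all nodes of that ball, which doubles the known radius. After $O(\log\log\sigma+\log\log^*n)=O(\log\log\Delta+\log\log\log n)$ steps, the radius exceeds the running time in Fact~\ref{fact:det}. Each node then computes its output in that algorithm locally.

In the event of Lemma~\ref{lem:shatter}, this gives an MIS of $\Gamma[B]$, and each node of $B$ handles $\tilde O(\sigma^2\Delta)=\tilde O(\Delta^5)$ bits, which fit in one machine. The total is $\tilde O(\Delta^5|B|)$, and $\E[\Delta^5|B|]\le|V|$ by~\eqref{eq:B}.

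\emph{Amplification.} Give the trial a memory budget of $\tilde O(m+n)$ that is four times the above bound on the expectation. Abort the trial if it is about to exceed this budget or overload a machine. At the end, check by (ii) that the output is an MIS. By Markov's inequality, the trial succeeds with probability at least $3/4-o(1)\ge1/2$. Run $\lceil a\log n\rceil$ independent trials in parallel on disjoint sets of machines, and output the result of the first successful one.
\end{proof}

\subsection{Implications on Other Problems}

For approximate matching we use, as in~\cite{GU19}, a reduction due to McGregor~\cite{McG05}. Appendix~\ref{app} proves it in the form that we need.

\begin{lemma}\label{lem:boost}
Fix $\eps\in(0,1)$, and let $\mu$ be the size of a maximum matching of $G$. With $O(1)$ maximal matching computations on subgraphs of $G$ and $O(1)$ further MPC rounds, one can find a matching that has size at least $(1-\eps)\mu$ with probability at least $1/2$.
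\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Apply Theorem~\ref{thm:mis} with $a=12$. On $G$ it gives an MIS. On the line graph it gives a maximal matching, whose endpoints form a $2$-approximate minimum vertex cover. For the last problem, assume $\eps<1$, run $\lceil11\log n\rceil$ independent copies of Lemma~\ref{lem:boost} in parallel with parameter $\eps/2$, and keep the largest matching. Its size is at least $(1-\eps/2)\mu\ge\mu/(1+\eps)$, except with probability $n^{-11}+O(n^{-12}\log n)\le n^{-10}$.
\end{proof}

\section{An LCA for MIS}\label{sec:lca}

Here $\Gamma=G$ and $c=7$, so $T=37L$. The numbers $r_t(v)$ are read from the shared random string.

\subsection{The Oracles}

Two mutually recursive oracles evaluate Algorithm 1. While answering for a node, we store their results, so that no call is executed twice.

\paragraph{Oracle $\Marks(v,t)$.} This oracle is called only when $v$ is live at time $t$. It returns the marked neighbors $N(v)\cap A_{t,t}$. It reads $N(v)$ and finds $N(v)\cap A_{0,t}$ from the random string. Then, for $s=1,\dots,t$, it calls $\State(u,s)$ for every $u\in N(v)\cap A_{s-1,t}$, and so finds $N(v)\cap A_{s,t}$.

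\paragraph{Oracle $\State(v,t)$.} This oracle returns $p_t(v)$ and whether $v$ has joined by time $t$. For $t=0$ the answer is known. Otherwise it calls $\State(v,t-1)$. If $v$ is live at time $t-1$, it also calls $\Marks(v,t-1)$, and then $\Marks(u,t-1)$ for each node $u$ returned. The answers show whether $v$ is blocked, whether it joins, and whether a neighbor joins in iteration $t-1$.

\subsection{Bound on the Number of Queries}

Let $K=T^2$, and call $v$ \emph{overloaded} if $\lambda(v)>K$. This notion is used only in the analysis.

\begin{lemma}\label{lem:queries}
With probability at least $1-n^{-11}$, for every $v$ the evaluation of $\State(v,T)$ takes $\Delta^{O(\log\log\Delta)}\log n$ queries.
\end{lemma}
\begin{proof}
Any $\sigma$ nodes contain a scattered set of size $k$, and a ball of radius $2T$ has at most $\Delta^{2T+1}\le2^{K/2}$ nodes. By Lemma~\ref{lem:load} and Markov's inequality, the probability that some such ball contains $\sigma$ overloaded nodes is at most
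\[n\big(2^{K/2}\cdot eT^2\,2^{-K}\big)^k\le n2^{-k}\le n^{-11}.\]
Suppose that no such ball does.

Give $\State(u,t)$ \emph{height} $2t$ and $\Marks(u,t)$ height $2t+1$. A call is identified by its node and its height. Its subcalls have smaller height and are at the same node or a neighbor. Thus all calls arising from $\State(v,T)$ lie within distance $2T$ of $v$.

Suppose that $u$ is not overloaded. Then a call at $u$ makes at most $K2^j$ subcalls whose height is smaller by exactly $j$. Indeed, $\State$ makes at most $K+1$ subcalls with $j=1$ and one with $j=2$, while $\Marks(u,t)$ makes at most $K2^{t-s+1}$ with $j=2(t-s)+1$.

Let $Q(h)$ be the largest size of a recursion tree whose root has height $h$, when calls at overloaded nodes are treated as leaves. Then
\[Q(h)\le1+\sum_{j=1}^hK2^j\,Q(h-j).\]
Since $\sum_{j\ge1}K(4K)^{-j}\le1/3$, induction gives $Q(h)\le(8K)^h$.

Every call belongs to such a tree, rooted either at $\State(v,T)$ or at a subcall made by a call at an overloaded node. There are at most $1+\sigma(\Delta+1)(2T+1)$ distinct roots. The number of distinct calls is therefore $O(\sigma\Delta T)\cdot(8T^2)^{2T}=\Delta^{O(\log\log\Delta)}\log n$. Each call reads at most one adjacency list.
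\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lca}]
Given $v$, evaluate $\State(v,T)$. If $v$ is dead, report whether it joined. Otherwise, explore its component in $G[B]$ by evaluating $\State(\cdot,T)$ on the nodes of the component and their neighbors. Answer according to the greedy MIS of the component in order of identifier. These answers describe one MIS of $G$. With probability at least $1-2n^{-11}$, the conclusions of Lemmas~\ref{lem:shatter} and~\ref{lem:queries} both hold. Every answer then needs $O(\Delta^3\log n)$ evaluations, each with $\Delta^{O(\log\log\Delta)}\log n$ queries.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:boost}}

The random layering is McGregor's~\cite{McG05}, and the parallel depth-first search is in the style of~\cite{GPV93}. Define the constants
\[\ell=\lceil2/\eps\rceil,\qquad\gamma=\eps(2\ell)^{-\ell}/8,\qquad\beta=\gamma/(2\ell+4),\qquad q=\lceil2/\beta\rceil.\]
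We describe a \emph{stage} that never shrinks the current matching $M$, and that adds at least $\beta\mu$ edges in expectation whenever $|M|<(1-\eps)\mu$. This suffices. Start from the empty matching, and let $f$ be the probability that $|M|<(1-\eps)\mu$ after $q$ stages. Then $\mu\ge\E|M|\ge q\beta\mu f$, so $f\le1/2$.

\paragraph{Layering.} Make each unmatched vertex a \emph{source} or a \emph{sink}. Give each edge of $M$ a layer in $\{1,\dots,\ell\}$ and a direction, from its \emph{entry} to its \emph{exit}. All these choices are uniform and independent. Sources have layer $0$, and an unmatched vertex is its own entry and exit. Call the unmatched vertices and the edges of $M$ \emph{items}.

Draw an arc from an item $y$ in layer $i$ to an item $z$ that is a sink or lies in layer $i+1$, whenever the exit of $y$ is adjacent in $G$ to the entry of $z$. Directed paths have at most $\ell+2$ items, and disjoint source--sink paths give disjoint augmenting paths for $M$. Let $X$ be the largest number of disjoint source--sink paths.

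Suppose that $|M|<(1-\eps)\mu$. The symmetric difference of $M$ and a maximum matching contains more than $\eps\mu$ disjoint augmenting paths. At most $\mu/\ell\le\eps\mu/2$ of them contain $\ell$ or more edges of $M$. Each of the others becomes a source--sink path with probability at least $(2\ell)^{-\ell}/4$. Hence $\E X\ge\gamma\mu$.

\paragraph{Search.} Initially each source is \emph{visited} and forms an \emph{active} path by itself. Repeat the following step $q$ times. Compute a maximal matching among the arcs from last items of active paths to unvisited items; these arcs correspond to a subgraph of $G$. A matched path is extended by its partner, which becomes visited. If the partner is a sink, the path becomes \emph{complete} and is no longer active. An unmatched active path \emph{discards} its last item, and disappears if it becomes empty.

The paths stay disjoint. At the end of the stage, augment $M$ along the complete ones. Since the paths have constant length, the bookkeeping takes $O(1)$ rounds by Fact~\ref{fact:sort}.

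\paragraph{Analysis.} Each extension visits a new edge of $M$ or completes a path, so there are at most $|M|+(\mu-|M|)=\mu$ extensions. A path that is still active after $q$ steps has been extended at least $q/2$ times. Thus at most $2\mu/q\le\beta\mu$ paths remain active.

By maximality, all out-neighbors of a discarded item are visited. Sinks are never discarded. So every source--sink path has a first item that is not discarded, and this item is visited. It therefore lies on a complete or an active path. If $P$ is the number of complete paths, it follows that $X\le(\ell+2)(P+\beta\mu)$. Hence $\E P\ge\gamma\mu/(\ell+2)-\beta\mu=\beta\mu$.\qed

\end{document}
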